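\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\tp}{\mathrm{TP}}
\newcommand{\tc}{\mathrm{TC}}
\newcommand{\ep}{\varepsilon}
\newcommand{\1}{\mathbf{1}}
\newcommand{\cM}{\mathcal{M}}
\DeclareMathOperator{\dens}{dens}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\sep}{sep}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\ex}{ex}

\begin{document}

\title{\LARGE Isometric copies of $L_1$-spaces in transportation cost spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ostrovska and Ostrovskii used minimum weight matchings to describe the metric spaces $M$ whose transportation cost (Lipschitz-free) space $\tc(M)$ contains $\ell_1$ isometrically. We strengthen their theorem in two ways. (1) For every infinite-dimensional space $L_1(\mu)$, we give a matching condition on $M$ which is necessary and sufficient for $\tc(M)$ to contain $L_1(\mu)$ isometrically, and we show that the copy can then be chosen $1$-complemented. In particular, if $\tc(M)$ contains $L_1[0,1]$ isomorphically, then it contains a $1$-complemented isometric copy of it. (2) The condition of Ostrovska and Ostrovskii holds in every uncountable metric space. Thus every nonseparable transportation cost space contains $\ell_1$ isometrically, although it need not contain $\ell_1(\omega_1)$ isometrically.
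\end{abstract}

\section{Introduction}

\subsection{Definitions}

Let $(M,d)$ be a metric space, and let $\tp(M)$ be the space of finitely supported real functions on $M$ whose values add up to zero. Write $\1_x$ for the indicator function of a point $x$. The norm of $f\in\tp(M)$ is the least cost $\sum_k c_kd(u_k,v_k)$ of a representation $f=\sum_kc_k(\1_{u_k}-\1_{v_k})$ with $c_k\ge0$. Completing $\tp(M)$ gives the {\it transportation cost space} $\tc(M)$. The unit vectors $m_{xy}=(\1_x-\1_y)/d(x,y)$ are called {\it molecules}.

We use the following standard facts; see \cite[Chapters 1 and 3]{Wea18}. The space $\tc(M)$ does not change when $M$ is completed. For $N\subset M$, the space $\tc(N)$ is isometrically a subspace of $\tc(M)$; we put $\tc(\emptyset)=\{0\}$. The dual of $\tc(M)$ is the space of Lipschitz functions modulo constants. A $1$-Lipschitz map $\Phi$ from $M$ to a Banach space induces a linear contraction $\widehat\Phi$ on $\tc(M)$ with $\widehat\Phi(\1_x-\1_y)=\Phi(x)-\Phi(y)$.

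A $1$-Lipschitz function $\varphi$ {\it norms} $f$ if $\langle\varphi,f\rangle=\|f\|$. Vectors $f_i$ form an {\it $\ell_1$-family} if $\|\sum c_if_i\|=\sum|c_i|$ for all finite sums. We denote open balls by $B(z,r)$ and the least cardinality of a dense subset of $N$ by $\dens N$.

A {\it matching} in $M$ is a family of pairwise disjoint two-point sets, called {\it edges}. The weight of an edge $xy$ is $d(x,y)$. We call a matching {\it minimal} if each of its finite subfamilies has the least total weight among the perfect matchings of the points it covers.

A {\it curve fragment} is a bilipschitz image of a compact subset of $\mathbb R$ of positive measure. We define the closed set
\[R(M)=\{z\in M:\ \text{every ball centered at $z$ contains a curve fragment}\}.\]
Finally, $L_1=L_1[0,1]$, and for cardinals $\kappa,\lambda$ we let
\[E(\kappa,\lambda)=\ell_1(\kappa)\oplus_1\Big(\bigoplus_{\alpha<\lambda}L_1\Big)_1.\]
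A nonempty finite or countable $\ell_1$-sum of copies of $L_1$ is isometric to $L_1$. So we always take $\lambda$ to be zero or infinite.

\subsection{Motivation and statement of results}

The isomorphic theory of $\ell_1(\kappa)$ and $L_1$ inside $\tc(M)$ is well understood. For infinite $M$, the space $\tc(M)$ contains a complemented copy of $\ell_1$ \cite{CDW16}, and even of $\ell_1(\dens M)$ \cite{HN17}. For complete $M$, it contains a copy of $L_1$ exactly when $M$ contains a curve fragment \cite{AGPP22,God10}.

On the isometric side, the closest earlier results are the following.

(1) C\'uth and Johanis \cite{CJ17} found $1$-complemented isometric copies of $\ell_1$ in many spaces $\tc(M)$, for instance when the completion of $M$ has an accumulation point. An infinite $M$ for which $\tc(M)$ has no isometric copy of $\ell_1$ was given in \cite{OO19}.

(2) Building on \cite{KMO20}, Ostrovska and Ostrovskii \cite[Theorem 2.1]{OO20} proved that $\ell_1$ embeds isometrically into $\tc(M)$ if and only if $M$ has an infinite minimal matching.

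(3) In \cite{OO22} they showed that in this case some isometric copy of $\ell_1$ is $1$-complemented.
\medskip

This paper has two main results.

1) Theorem \ref{T:Main} extends both (2) and (3) from $\ell_1$ to all infinite-dimensional spaces $L_1(\mu)$. For complete $M$, those which embed isometrically into $\tc(M)$ are precisely the spaces $E(\kappa,\lambda)$ for which $M$ has a minimal matching with $\kappa+\lambda$ edges, $\lambda$ of them in $R(M)$. Each of them also embeds as a $1$-complemented subspace. One consequence is an isometric form of the $L_1$ theorem of \cite{AGPP22} (Corollary \ref{C:L1}). Unlike in (2), completeness is needed (Example \ref{Ex:Comb}), and the conditions for the atomic and the nonatomic parts cannot be checked separately (Example \ref{Ex:Mixed}).

2) Theorem \ref{T:Unc} shows that the condition in (2) holds automatically when $M$ is uncountable. Hence all examples like those of \cite{OO19,OO20} are countable. The conclusion cannot be improved from $\ell_1$ to $\ell_1(\omega_1)$, even for nonseparable $M$ (Example \ref{Ex:Line}).

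\section{Isometric copies of $L_1(\mu)$ in $\tc(M)$}

We first state the known results on which this section depends.

\begin{enumerate}[(K1)]
\item (\cite{KMO20}, \cite[Lemma 2.1]{OO22}) The molecules of a finite minimal matching form an $\ell_1$-family, and their span is the range of a norm-one projection on $\tc(M)$.

\item (\cite[Theorem 2.1]{APS24b}) If $M$ is complete and $f\in\tc(M)$, then $f=\sum_n h_n$, where $\|f\|=\sum_n\|h_n\|$ and $h_n\in\tc(K_n)$ for some compact sets $K_n\subset M$.

\item (\cite[Theorem C]{AGPP22}) If $M$ is complete and contains no curve fragment, then weakly null sequences in $\tc(M)$ are norm null.

\item (\cite{GK03}; see also \cite[Corollary 2.14]{ANPP21}) No space $\tc(M)$ contains an isomorphic copy of a nonseparable Hilbert space.

\item (Maharam's theorem; see \cite[\S\S14--15]{Lac74}) Every $L_1(\mu)$ is isometric to an $\ell_1$-sum of one-dimensional spaces and spaces $L_1(\{-1,1\}^\Gamma)$ with infinite $\Gamma$.

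\item (\cite{Kir94}) If $K\subset\mathbb R$ is compact and $\gamma:K\to M$ is Lipschitz, then $\lim_{K\ni s\to t}d(\gamma(s),\gamma(t))/|s-t|$ exists for almost every $t\in K$.

\item (\cite[Theorem 8.1]{Hod84}) An infinite metric space $N$ contains $\dens N$ pairwise disjoint open balls.
\end{enumerate}

A {\it packing} is a family of pairs $(z_\alpha,r_\alpha)$ with $r_\alpha>0$ and $d(z_\alpha,z_\beta)\ge r_\alpha+r_\beta$ for $\alpha\ne\beta$. Halving the radii in (K7) gives a packing of cardinality $\dens N$ with centers in $N$.

The space $\tc(N)$ is finite-dimensional for finite $N$ and has density $\dens N$ otherwise. This gives the following observation.
\begin{enumerate}
\item[(D)] If $\tc(N)$ contains a bounded, uniformly separated set of infinite cardinality $\lambda$, then $\dens N\ge\lambda$.
\end{enumerate}

Two perfect matchings of a finite set differ along alternating cycles. So a matching $\cM$ is minimal if and only if
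\begin{equation}\label{E:Cycle}
\sum_{k=1}^n d(b_k,a_{k+1})\ge\sum_{k=1}^n d(a_k,b_k),\qquad a_{n+1}=a_1,
\end{equation}
for all distinct edges $a_1b_1,\dots,a_nb_n$ of $\cM$, oriented arbitrarily. We call the pairs $b_ka_{k+1}$ the {\it links} of the cycle. If the molecules of $\cM$ form an $\ell_1$-family, then $\cM$ is minimal. Indeed, the right side of \eqref{E:Cycle} is then the norm of $\sum_k(\1_{a_k}-\1_{b_k})=\sum_k(\1_{a_{k+1}}-\1_{b_k})$.

An {\it alternating path} from $u\in M$ to $v\in M$ is a sequence $P=(u,a_1,b_1,\dots,a_n,b_n,v)$, where $n\ge0$ and the $a_kb_k$ are distinct edges of $\cM$. Its {\it excess} is $d(u,v)$ if $n=0$, and otherwise
\[\ex(P)=d(u,a_1)+\sum_{k=1}^{n-1}d(b_k,a_{k+1})+d(b_n,v)-\sum_{k=1}^nd(a_k,b_k).\]
If $\cM$ is minimal, then \eqref{E:Cycle} and the triangle inequality give $\ex(P)\ge-d(u,v)$.

\begin{theorem}\label{T:Main}
Let $M$ be a complete metric space and let $E=L_1(\mu)$ be infinite-dimensional. The following are equivalent.
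\begin{enumerate}[{\rm (i)}]
\item $E$ is linearly isometric to a subspace of $\tc(M)$.
\item $E$ is linearly isometric to a $1$-complemented subspace of $\tc(M)$.
\item $E$ is linearly isometric to some $E(\kappa,\lambda)$, and $M$ contains a minimal matching with $\kappa+\lambda$ edges, at least $\lambda$ of which have both ends in $R(M)$.
\end{enumerate}
In particular, for every infinite $\kappa$, the space $\tc(M)$ contains $\ell_1(\kappa)$ isometrically if and only if $M$ has a minimal matching with $\kappa$ edges.
\end{theorem}

\begin{proof}
Write $R=R(M)$. If $\gamma:K\to M$ parametrizes a curve fragment, then $\gamma$ maps the support of the Lebesgue measure restricted to $K$ into $R$. Hence every curve fragment meets $R$ in an infinite set. It follows that $R$ has no isolated points and that $M\setminus R$ contains no curve fragment.

For an infinite cardinal $\tau$ and for $\lambda\le\tau$, consider two auxiliary conditions.
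\begin{enumerate}
\item[(a)] There is an $\ell_1$-family $\{f_i\}_{i\in I}\cup\{g_\alpha\}_{\alpha\in\Lambda}$ in $\tc(M)$ with $|I|=\tau$, $|\Lambda|=\lambda$, and $\dist(g_\alpha,\tc(R))<1/4$ for all $\alpha$.

\item[(b)] There are a minimal matching with $\tau$ edges and a packing $\{(z_\alpha,r_\alpha)\}$ of cardinality $\lambda$ with centers in $R$, such that
\begin{equation}\label{E:Room}
\ex(P)\ge r_\alpha+r_\beta
\end{equation}
for every alternating path $P$ from $z_\alpha$ to $z_\beta$ which uses at least one edge. Here $\alpha=\beta$ is allowed.
\end{enumerate}

Clearly (ii) implies (i). The rest of the proof has three steps.
\begin{itemize}
\item Each of (i) and (iii) implies that $E$ is isometric to some $E(\kappa,\lambda)$ for which (a) holds with $\tau=\kappa+\lambda$.
\item Condition (a) implies (b).
\item Condition (b) with $\tau=\kappa+\lambda$ implies both (ii) and (iii) for $E(\kappa,\lambda)$.
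\end{itemize}

{\bf Step 1. Obtaining (a).} Assume (iii). By (K1), the molecules of the matching form an $\ell_1$-family. As the $g_\alpha$ take the molecules of $\lambda$ edges lying in $R$, chosen so that $\tau$ edges remain. The remaining molecules are the $f_i$.

Assume (i). The coordinate functions span a copy of $\ell_2(\Gamma)$ in $L_1(\{-1,1\}^\Gamma)$. By (K4) and (K5), $E$ is therefore isometric to some $E(\kappa,\lambda)$. We claim that
\begin{equation}\label{E:Schur}
\dist(h_n,\tc(R))\to0\quad\text{for every weakly null sequence $(h_n)$ in }\tc(M).
\end{equation}
For $R=\emptyset$ this is (K3). Otherwise, collapse $R$ to a point and give $M/R$ the metric $\min\{d(x,y),d(x,R)+d(y,R)\}$. This space is complete, since a Cauchy sequence in it either tends to the collapsed point or is Cauchy for $d$. Away from that point it is locally isometric to $M\setminus R$, so it contains no curve fragment. The $1$-Lipschitz functions on $M/R$ are exactly the $1$-Lipschitz functions on $M$ which are constant on $R$. Hence $\tc(M)/\tc(R)=\tc(M/R)$, and (K3) gives \eqref{E:Schur}.

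Now select $\lambda$ of the summands $L_1$ of $E(\kappa,\lambda)$, in such a way that $\tau$ summands (one-dimensional or equal to $L_1$) remain. By \eqref{E:Schur}, a suitable Rademacher function in each selected summand can serve as $g_\alpha$. As the $f_i$ take one unit vector from each remaining summand.
\medskip

{\bf Step 2. From (a) to (b).} If $\lambda$ is infinite, fix a dense set $D\subset R$ with $|D|=\dens R$, and vectors $w_\alpha\in\tp(D)$ with $\|w_\alpha-g_\alpha\|<1/4$. They are bounded and $3/2$-separated, so $\dens R\ge\lambda$ by (D).

Let $M'\supset R$ be the set of non-isolated points of $M$. We distinguish two cases:
\begin{enumerate}[(A)]
\item $\dens M'\ge\tau$.
\item $\dens M'<\tau$.
\end{enumerate}

Case (A). We first find a packing $\{(x_i,s_i)\}\cup\{(z_\alpha,r_\alpha)\}$ with $\tau$ centers $x_i\in M'$ and $\lambda$ centers $z_\alpha\in R$. If $\lambda=0$, use (K7) for $M'$. If $\dens R\ge\tau$, split a packing in $R$.

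Otherwise, take the two packings separately. At most $\dens R<\tau$ of the disjoint balls $B(x_i,s_i)$ meet $R$; discard these. Divide the balls $B(z_\alpha,r_\alpha)$ into two groups of cardinality $\lambda$. Each $x_i$ lies in at most one of these balls, so for one of the groups, $\tau$ of the points $x_i$ lie outside all its balls. Keep only this group and these points. Then $d(x_i,z_\alpha)\ge\max\{s_i,r_\alpha\}$, and halving all radii gives the required packing.

Pick $y_i\in B(x_i,s_i)\setminus\{x_i\}$. Let $P$ be an alternating path from $z_\alpha$ to $z_\beta$ through the edges $x_iy_i$, $i\in F\ne\emptyset$. Apply the packing inequality to consecutive centers along $P$, and the triangle inequality once at each $y_i$. This gives
\[\ex(P)\ge r_\alpha+r_\beta+\sum_{i\in F}\big(2s_i-2d(x_i,y_i)\big)\ge r_\alpha+r_\beta.\]
The same estimate without $r_\alpha$ and $r_\beta$ proves \eqref{E:Cycle} for $n\ge2$, and the case $n=1$ is trivial. So (b) holds.
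\medskip

Case (B). We begin by replacing the vectors $f_i$ with molecules.

\begin{lemma}\label{L:Mol}
Let $M'\subset N\subset M$ and $f\in\tc(M)\setminus\tc(N)$. After replacing $f$ with $-f$ if necessary, there are $x\in M\setminus N$ and $y\ne x$ such that every function which norms $f$ also norms $m_{xy}$.
\end{lemma}

\begin{proof}
Decompose $f$ as in (K2). Some summand $h\in\tc(K)$, with $K$ compact, is not in $\tc(N)$. Every function which norms $f$ norms $h$.

Choose a Lipschitz function $\psi$ vanishing on $N$ with $\langle\psi,h\rangle\ne0$. The functions $\psi_\ep=\operatorname{sign}(\psi)(|\psi|-\ep)^+$ are uniformly Lipschitz and tend pointwise to $\psi$. So $\langle\psi_\ep,h\rangle\ne0$ for some $\ep>0$. The set $\{x\in K:|\psi(x)|\ge\ep\}$ is compact and consists of isolated points, hence it is finite. Therefore $\langle\chi_x,h\rangle\ne0$ for some $x\in K\setminus N$, where $\chi_x$ is the indicator of $x$ regarded as a Lipschitz function. Changing the sign of $f$, we assume $\langle\chi_x,h\rangle>0$.

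The set $K\setminus\{x\}$ is compact and nonempty. For $\varphi$ norming $f$, consider its closed subset
\[Y_\varphi=\{y\in K\setminus\{x\}:\ \varphi(x)-\varphi(y)=d(x,y)\}.\]
If $Y_\varphi$ were empty, then for small $t>0$ the function $\varphi+t\chi_x$ would be $1$-Lipschitz on $K$ and would take a value greater than $\|h\|$ at $h$. So $Y_\varphi\ne\emptyset$. If $\varphi_1,\dots,\varphi_n$ norm $f$, then so does their average $\varphi$, and $Y_\varphi=\bigcap_kY_{\varphi_k}$. By compactness, all the sets $Y_\varphi$ have a common point $y$.
\end{proof}

Apply the lemma recursively $\tau$ times. At each stage let $N$ be the union of $M'$ and the points $x$ obtained so far. Then $\dens N<\tau$, so by (D) one of the $\tau$ unused vectors $f_i$ lies outside $\tc(N)$. After shrinking $I$ and changing some signs, we have pairs $(x_i,y_i)$, $i\in I$, with $|I|=\tau$ and all $x_i$ distinct, such that every function norming $f_i$ norms $m_{x_iy_i}$.

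For any choice of signs, finitely many of the vectors $\pm f_i,\pm g_\alpha$ have a common norming function. It also norms the corresponding vectors $\pm m_{x_iy_i}$. Hence $\{m_{x_iy_i}\}\cup\{g_\alpha\}$ is an $\ell_1$-family.

Next we make the pairs disjoint. By a {\it route} we mean either one index $i$, with ends $x_i,y_i$, or two indices $i\ne j$ such that $y_i=y_j$, with ends $x_i,x_j$. Take a maximal collection of routes no two of which share an index or an end. Suppose that it has fewer than $\tau$ members. The set $V$ of all points $x_i,y_i$ with $i$ used in the collection then has cardinality less than $\tau$. So $x_i\notin V$ for $\tau$ indices $i$, and maximality forces $y_i\in V$ for all of them. Two of these indices have the same $y_i$ and form a new route, a contradiction.

The ends of the routes thus form a matching $\cM$ with $\tau$ edges. Its molecules are normalized, disjointly supported linear combinations of the $m_{x_iy_i}$. Consequently,
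\begin{equation}\label{E:Joint}
\text{the molecules of $\cM$ together with the $g_\alpha$ form an $\ell_1$-family.}
\end{equation}
In particular $\cM$ is minimal, which proves (b) when $\lambda=0$.

Let $\lambda$ be infinite and put $\nu=|D|$, so that $\lambda\le\nu<\tau$. For $u,v\in D$ and $J\subset\cM$, let $\rho_J(u,v)$ be the infimum of the excesses of alternating paths from $u$ to $v$ which use no edge of $J$. It increases with $J$, and $|\rho_J(u,v)|\le d(u,v)$. Set
\[\rho(u,v)=\sup\{\rho_J(u,v):\ |J|\le\nu\}.\]
Taking a union of $\nu$ sets, we find one set $J_0$ with $|J_0|\le\nu$ at which this supremum is attained for all $u,v\in D$. Delete $J_0$ from $\cM$. Then:
\begin{enumerate}
\item[($*$)] $\rho(u,v)$ is the infimum of the excesses of all alternating paths from $u$ to $v$, and this infimum does not change if finitely many edges are forbidden.
\end{enumerate}

\begin{lemma}\label{L:Rho}
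The function $\rho$ is a pseudometric on $D$, and the associated metric space has density at least $\lambda$.
\end{lemma}

\begin{proof}
We have $\rho(u,u)=0$, and reversing paths shows that $\rho$ is symmetric. By ($*$), almost optimal paths from $u$ to $v$ and from $v$ to $v'$ can be chosen without common edges. Joining them and omitting $v$ proves the triangle inequality. Hence also $2\rho(u,v)\ge\rho(u,u)=0$.

Let $\|\cdot\|_\rho$ be the transportation cost seminorm on $\tp(D)$ defined by $\rho$. We show that
\begin{equation}\label{E:Lower}
\|w\|_\rho\ge\|g\|-\|g-w\|\qquad\text{for }w\in\tp(D),\ g\in\operatorname{span}\{g_\alpha\}.
\end{equation}
For an alternating path $P=(u,a_1,b_1,\dots,a_n,b_n,v)$ put $q_P=\sum_k(\1_{a_k}-\1_{b_k})$. Then $\|q_P\|=\sum_kd(a_k,b_k)$, and therefore
\[\|\1_u-\1_v-q_P\|\le\ex(P)+\|q_P\|.\]
Let $w=\sum_jc_j(\1_{u_j}-\1_{v_j})$ with $c_j\ge0$ and $u_j,v_j\in D$. Let $P_j$ be alternating paths from $u_j$ to $v_j$ without common edges, and let $q=\sum_jc_jq_{P_j}$. By \eqref{E:Joint}, $\|q\|=\sum_jc_j\|q_{P_j}\|$ and $\|g-q\|=\|g\|+\|q\|$. Thus
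\[\|g\|+\|q\|-\|g-w\|\le\|w-q\|\le\sum_jc_j\ex(P_j)+\|q\|.\]
Cancel $\|q\|$ and take infima, using ($*$). This gives \eqref{E:Lower}.

It follows that $\|w_\alpha-w_\beta\|_\rho\ge3/2$ for $\alpha\ne\beta$, while $\|w_\alpha\|_\rho\le\|w_\alpha\|\le5/4$. Now apply (D).
\end{proof}

By Lemma \ref{L:Rho} and (K7), there are $z_\alpha\in D$ and $s_\alpha>0$, $\alpha\in\Lambda$, with
\begin{equation}\label{E:RhoPack}
d(z_\alpha,z_\beta)\ge\rho(z_\alpha,z_\beta)\ge s_\alpha+s_\beta\qquad(\alpha\ne\beta).
\end{equation}
Say that an end $a$ of an edge $ab\in\cM$ is {\it attached} to $\alpha$ if some alternating path $(z_\alpha,a,b,\dots,v)$ with $v\in D$ has excess less than $s_\alpha$.

An end is attached to at most one index. To see this, let $P=(z_\alpha,a,b,\dots,v)$ and $Q=(z_\beta,a,b,\dots,v')$ be two such paths. Interchanging their initial points gives paths from $z_\beta$ to $v$ and from $z_\alpha$ to $v'$, with the same total excess. Hence
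\begin{align*}
2\rho(z_\alpha,z_\beta)&\le\rho(z_\alpha,v)+\rho(z_\beta,v)+\rho(z_\alpha,v')+\rho(z_\beta,v')\\
&\le2\ex(P)+2\ex(Q)<2(s_\alpha+s_\beta),
\end{align*}
and $\alpha=\beta$ by \eqref{E:RhoPack}.

Divide $\Lambda$ into three parts of cardinality $\lambda$. For each edge there is a part containing no index to which one of its ends is attached. Some part works for $\tau$ edges; keep only this part and these edges. An alternating path from $z_\alpha$ to $z_\beta$ with at least one edge now has excess at least $s_\alpha$ and, by reversal, at least $s_\beta$. So (b) holds with $r_\alpha=s_\alpha/2$.
\medskip

{\bf Step 3. From (b) to (ii) and (iii).} We need two lemmas. The first produces $\ell_1(\tau)$, and the second produces a copy of $L_1$ inside each ball of the packing.

\begin{lemma}\label{L:Dual}
Let $\sigma$ be a pseudometric on $M$, and let $\{x_iy_i\}_{i\in I}$ be an infinite matching which is minimal with respect to $\sigma$. Then there is a map $T:M\to\ell_1(I)$ such that $\|T(x)-T(y)\|\le\sigma(x,y)$ for all $x,y$, and $T(x_i)-T(y_i)=\sigma(x_i,y_i)e_i$, where $(e_i)$ is the unit vector basis.
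\end{lemma}

\begin{proof}
Fix $O\in M$. For a nonempty finite $F\subset I$, define a metric by $\sigma_F(x,y)=\sigma(x,y)+1/|F|$ for $x\ne y$. The matching is minimal for $\sigma_F$. Applying the projection of (K1) to $\1_x-\1_O$, we get a map $T_F:M\to\ell_1(F)\subset\ell_1(I)$ which is $1$-Lipschitz for $\sigma_F$, vanishes at $O$, and satisfies $T_F(x_i)-T_F(y_i)=\sigma_F(x_i,y_i)e_i$ for $i\in F$. Let $T(x)$ be the coordinatewise limit of $T_F(x)$ along an ultrafilter containing all the sets $\{F:F\supset F_0\}$. The $\ell_1$-norm is lower semicontinuous under such limits, so $T$ is as required.
\end{proof}

\begin{lemma}\label{L:Frag}
Let $z\in R$ and $r>0$. There are a $1$-Lipschitz map $\Phi:M\to L_1$ with $\|\Phi(x)\|\le(r-d(x,z))^+$ and a linear contraction $S:L_1\to\tc(B(z,r))$ such that $\widehat\Phi S$ is the identity.
\end{lemma}

\begin{proof}
In this proof $|A|$ denotes the Lebesgue measure of $A\subset\mathbb R$. Let $\gamma:K\to B(z,r/2)$ parametrize a curve fragment. By (K6) and the theorems of Egorov and Lusin, we may shrink $K$, keeping it compact and of positive measure, so that the limit in (K6) is uniform and is a continuous function of $t\in K$. This function is positive. Extend it to a positive continuous function on $\mathbb R$ and take a primitive of the extension as the new parameter. We obtain
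\begin{equation}\label{E:Speed}
\frac{d(\gamma(s),\gamma(t))}{|s-t|}\to1\quad\text{uniformly as }|s-t|\to0,\quad s\ne t\in K.
\end{equation}

Let $\ep_j=2^{-j-2}$, $j\ge1$. Choose $r/2\ge\delta_1>\delta_2>\dots$ tending to $0$, so that the ratio in \eqref{E:Speed} is at least $1-\ep_j/2$ when $|s-t|\le\delta_j$. Shrink $K$ again so that $\diam K\le\delta_1$. Put
\[G_j=\bigcup_{k\in\mathbb Z}\Big(\frac k{N_j},\frac{k+\ep_j}{N_j}\Big).\]
As $N_j\to\infty$, the indicator of $G_j$ tends weak$^*$ in $L_\infty(\mathbb R)$ to the constant $\ep_j$. So we can choose $N_j\ge4/\delta_{j+1}$ with $|G_j\cap K|\le2\ep_j|K|$. Then $|G_j\cap J|\ge\ep_j|J|/2$ for every interval $J$ of length at least $\delta_{j+1}$.

The compact set $C=K\setminus\bigcup_jG_j$ has measure at least $|K|/2$, so $L_1(C)$ is isometric to $L_1$. Let $H(t)=|C\cap(-\infty,t]|$. For $s<t$ in $C$, choose $j$ with $\delta_{j+1}<t-s\le\delta_j$. Then
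\[H(t)-H(s)\le(1-\ep_j/2)(t-s)\le d(\gamma(s),\gamma(t)).\]
Thus $H\circ\gamma^{-1}$ is $1$-Lipschitz on $\gamma(C)$. Extend it to a $1$-Lipschitz function from $M$ to $[0,|C|]$, and let $h$ be the minimum of this extension and $(r-d(\cdot,z))^+$. Since $|C|\le r/2$, we still have $h\circ\gamma=H$ on $C$.

Let $\Phi(x)\in L_1(C)$ be the indicator of $\{t\in C:H(t)\le h(x)\}$, a set of measure $h(x)$. Then $\|\Phi(x)\|=h(x)$ and $\|\Phi(x)-\Phi(y)\|=|h(x)-h(y)|$. For $t\in C$, the vector $\Phi(\gamma(t))$ is the indicator of $C\cap(-\infty,t]$.

For a Lipschitz function $\varphi$ on $M$, let $\varphi_\gamma$ be equal to $\varphi\circ\gamma$ on $C$ and be extended affinely over the gaps of $C$. By \eqref{E:Speed}, $|\varphi_\gamma'|\le\operatorname{Lip}\varphi$ almost everywhere on $C$. So the formula
\[\langle\varphi,S\xi\rangle=\int_C\xi(t)\varphi_\gamma'(t)\,dt\]
defines a contraction $S:L_1(C)\to\tc(M)^{**}$. If $s<t$ are in $C$ and $\xi$ is the indicator of $C\cap[s,t]$, then
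\[S\xi=\1_{\gamma(t)}-\1_{\gamma(s)}-\sum_{(a,b)}(\1_{\gamma(b)}-\1_{\gamma(a)}).\]
The sum runs over the components of $[s,t]\setminus C$ and converges absolutely. Hence $S\xi\in\tc(\gamma(C))$. Since $\Phi(\gamma(a))=\Phi(\gamma(b))$ for each component, $\widehat\Phi S\xi=\xi$. Such indicators span a dense subspace of $L_1(C)$, and the lemma follows.
\end{proof}

Let $\cM=\{x_iy_i\}_{i\in I}$ and $\{(z_\alpha,r_\alpha)\}$ be as in (b), and write $B_\alpha=B(z_\alpha,r_\alpha)$. For an edge $ab$, the path $(z_\alpha,a,b,z_\alpha)$ has excess at most $2d(z_\alpha,a)$. By \eqref{E:Room}, no end of an edge lies in any $B_\alpha$. Define a pseudometric $\sigma$ by
\[p(x)=\inf_\alpha\,(d(x,z_\alpha)-r_\alpha)^+,\qquad\sigma(x,y)=\min\{d(x,y),\,p(x)+p(y)\},\]
with $\sigma=d$ if $\lambda=0$. We claim that for every cycle as in \eqref{E:Cycle},
\begin{equation}\label{E:Sigma}
\sum_{k=1}^n\sigma(b_k,a_{k+1})-\sum_{k=1}^nd(a_k,b_k)\ge0.
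\end{equation}
If $\sigma=d$ on all links, this is \eqref{E:Cycle}. Otherwise cut the cycle at the links where $\sigma<d$. The left side becomes a sum of expressions
\[p(a_j)+\sum_{k=j}^{l-1}d(b_k,a_{k+1})+p(b_l)-\sum_{k=j}^ld(a_k,b_k),\]
with indices read cyclically. Each of them is at least
\[\inf_{\alpha,\beta}\big(\ex(z_\alpha,a_j,b_j,\dots,a_l,b_l,z_\beta)-r_\alpha-r_\beta\big)\ge0.\]
This proves \eqref{E:Sigma}. For $n=1$ it gives $\sigma(x_i,y_i)=d(x_i,y_i)$, and then for general $n$ it says that $\cM$ is minimal for $\sigma$. Let $T$ be given by Lemma \ref{L:Dual}. It is constant on $\bigcup_\alpha B_\alpha$.

Suppose that for each $\alpha$ we have a Banach space $X_\alpha$, a $1$-Lipschitz map $\Phi_\alpha:M\to X_\alpha$ with $\|\Phi_\alpha(x)\|\le(r_\alpha-d(x,z_\alpha))^+$, and a linear contraction $S_\alpha:X_\alpha\to\tc(B_\alpha)$ such that $\widehat\Phi_\alpha S_\alpha$ is the identity. Consider
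\[\Psi=(T,(\Phi_\alpha)_\alpha):\ M\to X:=\ell_1(I)\oplus_1\Big(\bigoplus_\alpha X_\alpha\Big)_1.\]
We check that $\|\Psi(x)-\Psi(y)\|\le d(x,y)$. If $x$ and $y$ lie in the same ball, or both lie outside all the balls, then only one component of $\Psi$ contributes. If $x\in B_\alpha$ and $y\in B_\beta$ with $\alpha\ne\beta$, then
\[\|\Psi(x)-\Psi(y)\|\le r_\alpha-d(x,z_\alpha)+r_\beta-d(y,z_\beta)\le d(x,y).\]
If $x\in B_\alpha$ and $y$ lies outside all the balls, then
\[\|\Psi(x)-\Psi(y)\|\le p(y)+r_\alpha-d(x,z_\alpha)\le d(y,z_\alpha)-d(x,z_\alpha)\le d(x,y).\]

Define a contraction $S:X\to\tc(M)$ by $Se_i=m_{x_iy_i}$ and $S|_{X_\alpha}=S_\alpha$. Every $\Phi_\alpha$ vanishes at the ends of the edges, and on $B_\alpha$ all components of $\Psi$ except $\Phi_\alpha$ are constant. So $\widehat\Psi S$ is the identity. Hence $S$ is an isometry and $S\widehat\Psi$ is a norm-one projection onto its range.

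We use this construction twice. With $X_\alpha=L_1$ and the maps of Lemma \ref{L:Frag}, it gives a $1$-complemented isometric copy of $E(\tau,\lambda)$. Since $E(\kappa,\lambda)$ is $1$-complemented in $E(\tau,\lambda)$, we get (ii).

Next, pick $v_\alpha\in(R\cap B_\alpha)\setminus\{z_\alpha\}$, and take $X_\alpha=\mathbb R$, $\Phi_\alpha=(r_\alpha-d(\cdot,z_\alpha))^+$, $S_\alpha1=m_{z_\alpha v_\alpha}$. The construction shows that the molecules of the matching $\cM\cup\{z_\alpha v_\alpha\}$ form an $\ell_1$-family. So this matching is minimal, and we get (iii).
\end{proof}

\begin{remark}
Several ingredients of the proof have earlier sources. The treatment of pairs with a common point follows the alternative used in Case (C) of \cite{OO20}. The ultrafilter limit in Lemma \ref{L:Dual} is that of \cite{OO22}. Functions supported on disjoint balls are used in \cite{CDW16,CJ17,HN17}. For subsets of the line, the operator $S$ of Lemma \ref{L:Frag} comes from the description of $\tc(M)$ in \cite{God10}, and vectors associated with fat Cantor sets are studied in \cite{APS24a}.
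\end{remark}

\begin{remark}
The criterion of \cite{OO20} does not assume completeness, but it still follows from Theorem \ref{T:Main}. Suppose that the completion of $M$ has an infinite minimal matching. If the completion has only finitely many non-isolated points, then all but finitely many edges lie in $M$. Otherwise, in Case (A) one can move each $x_i$ into $M$ by less than $s_i/2$, halve the radii, and choose $y_i\in M$.
\end{remark}

\begin{corollary}\label{C:L1}
Let $M$ be complete and let $\lambda$ be infinite. The following are equivalent: $E(0,\lambda)$ embeds isomorphically into $\tc(M)$; it embeds isometrically as a $1$-complemented subspace; $\dens R(M)\ge\lambda$. In particular, a transportation cost space which contains $L_1$ isomorphically contains a $1$-complemented isometric copy of $L_1$.
\end{corollary}

\begin{proof}
Given an isomorphic embedding, apply \eqref{E:Schur} to the Rademacher sequence of each summand. This yields a bounded, uniformly separated subset of $\tc(R)$ of cardinality $\lambda$, so $\dens R\ge\lambda$. Conversely, if $\dens R\ge\lambda$, take a packing of cardinality $\lambda$ in $R$ and join each center to another point of $R$ in its ball. This matching is minimal, as in Case (A), and Theorem \ref{T:Main} applies.
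\end{proof}

\begin{example}\label{Ex:Line}
Let $M=[0,1]$ with $d(s,t)=1+|s-t|$ for $s\ne t$. All nonzero distances lie in $[1,2]$, so $\tc(M)$ is isomorphic to $\ell_1(2^{\aleph_0})$. For points $q_1<q_2<q_3<q_4$, the only perfect matching of least weight is $\{q_1q_2,q_3q_4\}$. So the edges of a minimal matching span pairwise disjoint intervals, and there are only countably many of them. By Theorem \ref{T:Main}, $\tc(M)$ contains no isometric copy of $\ell_1(\omega_1)$.
\end{example}

\begin{example}\label{Ex:Comb}
Define a complete metric on $[0,1]\times\{0,1\}$ by letting the distance between distinct points $(s,i)$ and $(t,j)$ be $|s-t|+(i+j)/2$. The edges joining $(s,0)$ to $(s,1)$ form a minimal matching. Let $M$ be the dense subset obtained by deleting the points $(s,0)$ with irrational $s$. Then $\tc(M)$ contains $\ell_1(2^{\aleph_0})$ isometrically. However, all but countably many points of $M$ lie in a copy of Example \ref{Ex:Line}, so every minimal matching in $M$ is countable. Thus completeness cannot be omitted from Theorem \ref{T:Main}.
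\end{example}

\begin{example}\label{Ex:Mixed}
Let $M=[0,1]\cup\Gamma$, where $[0,1]$ has its usual metric and $|\Gamma|=\omega_1$. Points of $\Gamma$ are at distance $2$ from each other and at distance $1$ from every point of $[0,1]$. Then $R(M)=[0,1]$, and $\tc(M)$ contains both $\ell_1(\omega_1)$ and $L_1$ isometrically. But it does not contain $\ell_1(\omega_1)\oplus_1L_1$ isometrically.

Indeed, let a minimal matching contain an edge $uv$ in $[0,1]$. As in Example \ref{Ex:Line}, it has only countably many edges in $[0,1]$. It has no edge $\gamma\gamma'$ in $\Gamma$, because $\{\gamma u,\gamma'v\}$ is lighter than $\{\gamma\gamma',uv\}$. If it has edges $\gamma t$ and $\gamma't'$ with $\gamma,\gamma'\in\Gamma$ and $t,t'\in[0,1]$, comparison with $\{\gamma u,\gamma'v,tt'\}$ gives $|t-t'|\ge|u-v|$. So the matching is countable.
\end{example}

\section{Isometric copies of $\ell_1$ in $\tc(M)$ for uncountable $M$}

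In this section {\it large} means uncountable, and {\it almost all} means all but countably many. For a large set $T\subset M$ put
\[\sep T=\inf\{d(x,y):\ x,y\in T,\ x\ne y\},\qquad\osc T=\diam T-\sep T.\]
Two forms of the pigeonhole principle will be used without comment. A real function on a large set varies by at most a prescribed $\ep>0$ on some large subset. A positive function on a large set is bounded away from zero on some large subset.

\begin{theorem}\label{T:Unc}
Every uncountable metric space $M$ contains an infinite minimal matching. Consequently, $\tc(M)$ contains a $1$-complemented isometric copy of $\ell_1$.
\end{theorem}

\begin{proof}
The second assertion follows from the first and Theorem \ref{T:Main}, applied to the completion. Some ball of $M$ is large, so we may assume that $M$ is bounded.

Call a large set $S$ {\it reducible} if there are distinct $x,y\in S$ and a large $S'\subset S\setminus\{x,y\}$ such that
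\begin{equation}\label{E:Red}
d(x,y)+d(z,w)\le d(x,z)+d(y,w)\quad\text{for all distinct }z,w\in S'.
\end{equation}
There are three cases:
\begin{enumerate}[(A)]
\item There are a large set $T_0$ and $\eta>0$ such that $\osc T>4\eta$ for every large $T\subset T_0$.
\item Every large set is reducible.
\item Neither (A) nor (B) holds.
\end{enumerate}

Case (A). Let $s$ be the supremum of $\sep T$ over all large $T\subset T_0$, and choose a large $T_1\subset T_0$ with $\sep T_1>s-\eta$. Every large $T\subset T_1$ satisfies $\sep T\le s$ and $\diam T>s+3\eta$.

For such $T$, let $T^*$ be the set of those $x\in T$ for which $\{z\in T:d(x,z)>s+3\eta\}$ is large. Then $T\setminus T^*$ is countable. Otherwise we could choose in it, by transfinite recursion, $\omega_1$ points with mutual distances at most $s+3\eta$.

Let $\ep_k=2^{-k}\eta$. Given a large $T_k\subset T_1$, choose distinct $x_k,y_k\in T_k^*$ with $d_k:=d(x_k,y_k)<\sep T_k^*+\ep_k$, and define the large set
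\[T_{k+1}=\{z\in T_k^*\setminus\{x_k,y_k\}:\ d(x_k,z)>s+3\eta\}.\]
Then $d_k<s+\ep_k$, and each point of $T_{k+1}$ is at distance more than $d_k-\ep_k$ from both $x_k$ and $y_k$.

We verify \eqref{E:Cycle} for a cycle through at least two of the edges $x_ky_k$. Each link joins two different edges; assign it to the one with the smaller index. The total length of the links assigned to $x_ky_k$, minus $d_k$, is greater than
\[-s-\ep_k,\qquad-\ep_k,\qquad s+3\eta-\ep_k\]
when this edge receives zero, one, or two links, respectively. There are as many links as edges. So the number $N$ of edges receiving two links equals the number receiving none. The edge with the least index receives two, so $N\ge1$. The left side of \eqref{E:Cycle} therefore exceeds the right side by at least $3\eta N-\eta>0$.
\medskip

Case (B). Starting with $S_1=M$, choose $x_k,y_k\in S_k$ and $S_{k+1}\subset S_k\setminus\{x_k,y_k\}$ as in \eqref{E:Red}. Suppose that a perfect matching of $\{x_k,y_k\}_{k=1}^n$ contains two different edges $x_1z$ and $y_1w$. Replacing them with $x_1y_1$ and $zw$ does not increase its weight. Doing the same for $k=2,\dots,n$, we arrive at $\{x_ky_k\}_{k=1}^n$. So each initial segment, and hence each finite subfamily, has the least weight.
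\medskip

Case (C). Fix a large set $S$ which is not reducible. By an {\it $\ep$-cluster} we mean a large set $T\subset S$ with $\osc T\le\ep$. Since (A) fails, every large subset of $S$ contains an $\ep$-cluster for every $\ep>0$.

For distinct $x,y\in S$ and a large $T\subset S$ we have
\begin{equation}\label{E:Tri}
d(x,z)+d(y,z)\le d(x,y)+\diam T\quad\text{for almost all }z\in T.
\end{equation}
Otherwise there are $\ep>0$ and a large $S'\subset T\setminus\{x,y\}$ on which this inequality fails by more than $\ep$ and $d(y,\cdot)$ varies by at most $\ep$. Then \eqref{E:Red} holds, contrary to the choice of $S$.

\begin{lemma}\label{L:Rect}
Let $T,T'$ be $\ep$-clusters, and let $x\in T$ and $y\in T'$ be distinct. There are disjoint large sets $A\subset T$ and $B\subset T'$ such that $d(a,b)\le d(x,y)+2\ep$ for all $a\in A$, $b\in B$.
\end{lemma}

\begin{proof}
If $u$ lies in an $\ep$-cluster and $v\in S\setminus\{u\}$, then \eqref{E:Tri} gives $d(z,v)\le d(u,v)+\ep$ for almost all $z$ in that cluster. So almost all $a\in T$ satisfy $a\ne y$ and $d(a,y)\le d(x,y)+\ep$. For each such $a$, a second application gives $d(a,b)\le d(x,y)+2\ep$ for almost all $b\in T'$. Symmetrically, for almost all $b\in T'$, the last inequality holds for almost all $a\in T$.

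Now choose distinct non-exceptional points $a_\xi\in T$ and $b_\xi\in T'$, $\xi<\omega_1$, alternately. Each time, avoid the countably many points excluded by the previous choices.
\end{proof}

Call a pair $(A,B)$ of disjoint large subsets of $S$ {\it bipartite} if
\begin{equation}\label{E:Bip}
d(a,b)+d(a',b')\le d(a,a')+d(b,b')
\end{equation}
for all distinct $a,a'\in A$ and all distinct $b,b'\in B$.
\medskip

Subcase (C1): there is no bipartite pair. Let $T,T'$ be $\ep$-clusters. Then
\begin{equation}\label{E:Below}
d(x,y)\ge\tfrac12(\sep T+\sep T')-2\ep\quad\text{for distinct }x\in T,\ y\in T',
\end{equation}
since otherwise Lemma \ref{L:Rect} produces a bipartite pair. Given $x\in T$, take $x'\in T\setminus\{x\}$, apply \eqref{E:Tri} to $x,x',T'$, and estimate $d(x',z)$ by \eqref{E:Below}. We obtain
\begin{equation}\label{E:Above}
d(x,z)\le\tfrac12(\sep T+\sep T')+4\ep\quad\text{for almost all }z\in T'.
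\end{equation}

For each $\ep$, the points of $S$ lying in no $\ep$-cluster form a countable set. So the set $S_0$ of points which lie in an $\ep$-cluster for every $\ep$ contains almost all points of $S$. For $x\in S_0$ put
\[\varphi_\ep(x)=\tfrac12\sup\{\sep T:\ T\text{ is an $\ep$-cluster containing }x\}.\]
As $\ep\downarrow0$, these numbers decrease to a limit $\varphi(x)$. By \eqref{E:Below},
\begin{equation}\label{E:Pot}
d(x,z)\ge\varphi(x)+\varphi(z)\quad\text{for all distinct }x,z\in S_0.
\end{equation}

For fixed $x$, equality holds in \eqref{E:Pot} for almost all $z$. Indeed, suppose that $d(x,z)>\varphi(x)+\varphi(z)+6\theta$ for some $\theta>0$ and all $z$ in a large set $Z\subset S_0$. For a sufficiently small $\ep\le\theta$, the inequality $\varphi_\ep\le\varphi+\theta$ holds at $x$ and on a large set $Z'\subset Z$. Take $\ep$-clusters $T\ni x$ and $T'\subset Z'$. By \eqref{E:Above}, almost all $z\in T'$ satisfy
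\[d(x,z)\le\varphi_\ep(x)+\varphi_\ep(z)+4\ep\le\varphi(x)+\varphi(z)+6\theta,\]
a contradiction.

We can therefore choose infinitely many disjoint pairs for which \eqref{E:Pot} is an equality. They form a minimal matching, because every perfect matching of a finite set $V\subset S_0$ has weight at least $\sum_{v\in V}\varphi(v)$.
\medskip

Subcase (C2): there is a bipartite pair $(A_0,B_0)$. A perfect matching of $n$ points of $A_0$ and $n$ points of $B_0$ has as many edges inside $A_0$ as inside $B_0$. By \eqref{E:Bip}, these can be replaced with edges between $A_0$ and $B_0$ without increasing the weight. So it is enough to find distinct $x_k\in A_0$ and distinct $y_k\in B_0$ such that
\begin{equation}\label{E:Perm}
\sum_{k=1}^nd(x_k,y_k)\le\sum_{k=1}^nd(x_k,y_{\pi(k)})
\end{equation}
for all $n$ and all permutations $\pi$ of $\{1,\dots,n\}$.

Call a pair of large sets $A\subset A_0$, $B\subset B_0$ {\it reducible} if there are $x\in A$, $b\in B$ and large sets $A'\subset A\setminus\{x\}$, $B'\subset B\setminus\{b\}$ with
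\[d(x,b)+d(a',b')\le d(x,b')+d(a',b)\quad\text{for all }a'\in A',\ b'\in B'.\]
If all such pairs are reducible, the recursion and the exchange of edges from Case (B) give \eqref{E:Perm}. So fix a pair $(A,B)$ which is not reducible.

For $x\in A$, let $G(x)$ be the set of those $y\in B$ which, for every $\ep>0$, lie in an $\ep$-cluster contained in $B$ on which $d(x,\cdot)$ varies by at most $\ep$. Every large subset of $B$ contains such a cluster, so $B\setminus G(x)$ is countable. We claim that for $x\in A$, $y\in G(x)$ and $b\in B$,
\begin{equation}\label{E:Diff}
d(a,b)-d(a,y)\le d(x,b)-d(x,y)\quad\text{for almost all }a\in A.
\end{equation}

If not, there are $\ep>0$ and an $\ep$-cluster $T\subset A$ on which this inequality fails by more than $4\ep$ and $d(\cdot,b)$ varies by at most $\ep$. Fix $a\in T$, and let $T'\ni y$ be an $\ep$-cluster as in the definition of $G(x)$. Lemma \ref{L:Rect} gives large sets $A'\subset T\setminus\{x\}$ and $B'\subset T'\setminus\{b\}$ with $d(a',b')\le d(a,y)+2\ep$ for all $a'\in A'$, $b'\in B'$. Then
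\begin{align*}
d(x,b)+d(a',b')&\le d(x,b)+d(a,y)+2\ep\\
&<d(x,y)+d(a,b)-2\ep\le d(x,b')+d(a',b).
\end{align*}
So $(A,B)$ is reducible. This contradiction proves \eqref{E:Diff}.

Choose distinct $x_1,x_2,\ldots\in A$ and distinct $y_1,y_2,\ldots\in\bigcap_jG(x_j)$. Applying \eqref{E:Diff} to $y_1$ and $y_k$ in both orders, we get
\[d(x_j,y_k)-d(x_j,y_1)=d(a,y_k)-d(a,y_1)\quad\text{for almost all }a\in A.\]
Hence the left side does not depend on $j$. Thus $d(x_j,y_k)=p_j+q_k$ for some numbers $p_j,q_k$, and \eqref{E:Perm} holds with equality.
\end{proof}

It is shown in \cite[proof of Theorem 2.1]{OO20} that a metric space which is not uniformly discrete has an infinite minimal matching. Together with Theorem \ref{T:Unc}, this gives the following.

\begin{corollary}
If $\tc(M)$ contains no isometric copy of $\ell_1$, then $M$ is at most countable and uniformly discrete.
\end{corollary}

\end{document}
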